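\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Minimal sets of charges and intertwiners\\ for angular Calogero models of any rank}
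\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The angular Calogero model of a Coxeter group of rank $r$ is a superintegrable quantum system on $S^{r-1}$. We determine, for every irreducible Coxeter group and transcendental coupling, how many operators are needed to generate its conserved charges and its Hamiltonian intertwiners. For every $r\ge3$ two charges generate all others, although $2r-3$ generators had been conjectured. If charges may multiply on both sides, one intertwiner generates all intertwiners. If they multiply on one side only, the minimal number is the largest ratio of two multiplicities in spherical harmonics. It equals two for $A_3$, four for $A_4$, and at least $2^{n-5}$ for $A_{n-1}$.
\end{abstract}

\section{Introduction and summary}

The rational Calogero model \cite{Cal,OP} exists for every finite Coxeter group $W$ of rank $r$. Separating its radial motion leaves the angular model, a particle on $S^{r-1}$ confined to a spherical Weyl chamber. The energy levels and eigenstates are known \cite{FLP}. The model is governed by Dunkl-deformed angular momenta \cite{Dunkl,Feigin,FH}. Weyl-invariant polynomials in them give a ring $A$ of conserved charges, which contains the Hamiltonian $H$. Antiinvariant ones give a space $M$ of intertwiners, which raise the coupling $g$ by one.

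Correa and Lechtenfeld \cite{CL15} solved the generation problem for $A_3$. They found that $A$ is generated by three charges $J_2,J_4,J_6$, and that every intertwiner is a combination of two, $M_3$ and $M_6$, with charges as coefficients. The other rank-three models were treated in \cite{CL17}. In general rank, the algebra of Dunkl angular momenta has been presented by generators and relations \cite{FH} and identified with the $sl_2$ invariants of the rational Cherednik algebra \cite{CM,BFH}. Its harmonic modules were studied in \cite{CM} and its homological properties in \cite{BFH}. To our knowledge, two questions raised in \cite{CL15} have remained open beyond rank three:
\begin{itemize}
\item How many generators does the ring of charges have? The conjecture of \cite{CL15} is $2r-3$.
\item How many elementary intertwiners are there?
\end{itemize}

We answer both. Throughout, $W$ is irreducible and $r\ge3$. We call $g$ \emph{generic} if its distinct nonzero values are algebraically independent over $\mathbb Q$. With a single coupling, this excludes only the nonzero algebraic numbers. A \emph{very general} element of a complex vector space is one outside countably many proper subvarieties.

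\begin{theorem}\label{T1}
Let $k$ be sufficiently large and divisible, let $a,b$ be a very general pair of charges of order $k$, and let $A'$ be the algebra which they generate.
\begin{enumerate}
\item[(a)] For any complex $g$, $A'$ contains a two-sided ideal $I$ of $A$ such that $A/I$ is a finitely generated $\C[H]$-module.
\item[(b)] For generic $g$, $A'=A$. The minimal number of generators of $A$ is therefore two.
\end{enumerate}
\end{theorem}

The conjectured number $2r-3$ is the number of functionally independent charges. The count in \cite{CL15} is one of noncommutative ring generators, as we recall in Section~3, and in that sense the conjecture fails. Theorem~\ref{T1} is new even for $A_3$, where it lowers three generators to two.

For the second result, let $\cH_\ell$ be the space of ordinary harmonic polynomials of degree $\ell$ on $\mathbb R^r$. Let $\mu_\tau(\ell)$ be the multiplicity in $\cH_\ell$ of an irreducible representation $\tau$ of $W$, and put
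\begin{equation}\label{rho}
\rho(W)=\max\Bigl\{\Bigl\lceil\frac{\mu_\tau(\ell)}{\mu_{\tau\otimes\sgn}(\ell)}\Bigr\rceil\ :\ \mu_{\tau\otimes\sgn}(\ell)>0\Bigr\}.
\end{equation}
We write $A^-$ for the charges at coupling $g+1$ which arise from restriction to antisymmetric functions.

\begin{theorem}\label{T2}
Let $g$ be generic and $r\ge4$. Exclude $E_7$ and $B_r$ with $r$ odd, for which $M=0$.
\begin{enumerate}
\item[(a)] There is one intertwiner $m$ with $M=A^-mA$.
\item[(b)] The minimal number of generators of $M$ as a left $A^-$-module is exactly $\rho(W)$.
\end{enumerate}
One has $\rho(A_4)=4$, and $\rho(A_{n-1})\ge2^{n-5}$ for $n\ge5$.
\end{theorem}

Our generators are specified by genericity and not by closed formulae. At nonzero algebraic couplings, including integers, we prove only Theorem~\ref{T1}(a). We do not settle the remaining problem of \cite{CL15}, the existence of $r-1$ commuting charges.

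Several ideas are borrowed. Wallach \cite{Wallach} and Levasseur and Stafford \cite{LS} showed that invariant differential operators are generated by two commutative subalgebras, and our use of a conductor ideal follows \cite{LS}. Section~5 contains an algebraic form of Takens' embedding argument \cite{Takens}. Theorem~\ref{T2}(b) is in the spirit of Stafford's Forster--Swan theorem \cite{Stafford}. The use of generic symbols to exclude involutive subvarieties goes back to Bernstein and Lunts \cite{BL}, and Appendix~A adapts Gabber's theorem \cite{Gabber} to Dunkl operators.

Section~2 sets up the model, and Section~3 reviews $A_3$. Section~4 describes the finite-dimensional multiplets. Sections~5 and~6 prove the two theorems. The involutivity proof and the numerical estimates are in the Appendices.

\section{The angular model for a Coxeter group}

We take the $N$ positive roots $\alpha$ to be unit vectors, with reflections $s_\alpha$ and $W$-invariant couplings $g_\alpha$. For $\xi,\eta\in\C^r$ put
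\begin{equation}
\cD_\xi=\partial_\xi-\sum_{\alpha>0}g_\alpha\frac{\alpha\cdot\xi}{\alpha\cdot x}\,s_\alpha,\qquad
\cL_{\xi\eta}=(\xi\cdot x)\cD_\eta-(\eta\cdot x)\cD_\xi .
\end{equation}
Let $\cA$ be the algebra generated by $W$ and the $\cL_{\xi\eta}$. We use the following results of \cite{FH}; see also \cite{BFH}. With
$S_{\xi\eta}=\xi\cdot\eta+2\sum_{\alpha>0}g_\alpha(\alpha\cdot\xi)(\alpha\cdot\eta)s_\alpha$,
one has in an orthonormal basis
\begin{align}
[\cL_{ij},\cL_{kl}]&=\cL_{il}S_{jk}+\cL_{jk}S_{il}-\cL_{ik}S_{jl}-\cL_{jl}S_{ik},\label{comm}\\
\cL_{ij}\cL_{kl}+\cL_{jk}\cL_{il}+\cL_{ki}\cL_{jl}&=\cL_{ij}S_{kl}+\cL_{jk}S_{il}+\cL_{ki}S_{jl}.\label{cross}
\end{align}
Together with the action of $W$, these are defining relations. For the filtration $F_j$ by degree in the $\cL$'s,
\begin{equation}
\gr\cA=R\rtimes W,\qquad R=\C[X],\qquad X=\{L\in so(r,\C):\operatorname{rank}L\le2\}.
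\end{equation}
The ring $R$ carries the Lie--Poisson bracket, of degree $-1$, with Casimir $C=\sum_{i<j}L_{ij}^2$.

Let $e$ and $e_-$ be the symmetrizer and antisymmetrizer of $W$. The charges and intertwiners are the differential operators in
\begin{equation}
A=e\cA e,\qquad A^-=e_-\cA e_-,\qquad M=e_-\cA e .
\end{equation}
The Hamiltonian
\[
H=-\tfrac12\Delta_{S^{r-1}}+\sum_{\alpha>0}\frac{g_\alpha(g_\alpha-1)\,x^2}{2(\alpha\cdot x)^2}
\]
is central in $A$, and its symbol is proportional to $C$. The principal symbols of charges form the Poisson algebra $P=R^W$, and those of intertwiners are the antiinvariants in $R$. If $-1\in W$ and $r$ is odd, there are no antiinvariants, because $-1$ acts trivially on $X$.

The cone $X_0=\{C=0\}\subset X$ consists of nilpotent elements, so it has finitely many $SO(r,\C)$-orbits. By a \emph{stratum} we mean a nonzero orbit in $X_0$, or the set $X\setminus X_0$. Each stratum is smooth, connected and invariant under scaling. The nilpotent strata are symplectic. On $X\setminus X_0$ the kernel of the Poisson tensor is spanned by $dC$.

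Write $\delta_f=\{f,\cdot\}$, and call this vector field \emph{radial} at a point if it is a multiple of the Euler field $E$ there. We will use three observations.

\medskip\noindent
{\bf (R)} \emph{Let $f$ be homogeneous of positive degree, with $\delta_f$ radial at a point $y$ of a stratum $O$. Then $df|_{T_yO}$ lies in a line which depends only on $y$. If $y\in X_0$, then $f(y)=0$.}

On a symplectic stratum, $df$ is a multiple of $\iota_E\omega$, whence $E(f)=0$. Outside $X_0$ we have $\delta_fC=0\ne E(C)$, so $\delta_f$ vanishes at $y$ and $df$ is a multiple of $dC$.

\medskip\noindent
{\bf (D)} \emph{Consider a family of sets of linear forms on a finite-dimensional space, parametrized algebraically by a variety $\Gamma$. If every set has rank greater than $\dim\Gamma$, then a general vector is annihilated by none of the sets.}

This is a dimension count on the incidence variety. If the family depends on a further parameter, the conclusion holds for a general pair of parameter and vector.

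\medskip\noindent
{\bf (S)} \emph{Consider countably many Zariski-open conditions on a tuple of operators. Suppose that one tuple satisfies all but finitely many of them, and that each remaining condition is satisfied by some tuple. Then, for all large enough bounds on the orders, a very general tuple within these bounds satisfies all conditions.}

Indeed, once the bounds admit the finitely many tuples just mentioned, each condition defines a nonempty open set.

\section{Warmup: the tetrahexahedric model}

For $A_3$ the group $W$ acts on $(L_x,L_y,L_z)$ by the rotations of the cube. The ring $P$ needs four commutative generators, of degrees $2,4,6,9$. The last one is the symbol of $[J_6,J_4]$. So the three generators of \cite{CL15} suffice only because commutators are allowed, and Section~5 exploits this systematically.

The antiinvariants are spanned over $\C[J_2,J_4,J_6]$ by the symbols of $M_3$ and $M_6$. The spectrum shows why both are needed. The level $\ell=12$ at coupling $g$ is doubly degenerate, while the level of equal energy at coupling $g+1$, with $\ell=6$, is nondegenerate. One intertwiner therefore annihilates some state of the first level, and so do all its left multiples. For generic $g$, however, no state of that level is annihilated by all intertwiners, by the irreducibility shown in Section~4. Theorem~\ref{T2}(b) says that such degeneracy ratios are the only obstruction in any rank, provided that all $W$-types of wave functions are included.

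\section{General model: the multiplets}

\begin{prop}\label{Pmult}
Let $g$ be generic.
\begin{enumerate}
\item[(i)] The finite-dimensional modules of $\cA$ and of $A$ are completely reducible, and there are countably many irreducible ones.
\item[(ii)] For $r\ge4$, the representations of $W$ underlying the irreducible finite-dimensional $\cA$-modules are precisely the $\cH_\ell\otimes\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
At $g=0$ the algebra $\cA$ is a quotient of $U(so(r))\rtimes W$. Complete reducibility then follows from the theorems of Weyl and Maschke, over any field of characteristic zero. We specialize to this case.

Let $g\neq0$. Any two finite-dimensional irreducible modules $V,V'$ are defined over a finitely generated extension $K$ of $\Qb(g)$. There is a discrete valuation ring $\cO$ with fraction field $K$ which contains $\Qb$ and has $g$ in its maximal ideal \cite[Tag 00PH]{Stacks}. Let $v$ be the valuation.

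\emph{Lattices.} We claim that $V$ has an $\cO$-lattice stable under $W$ and all $\cL_{ij}$. By \cite{Procesi}, the traces of all words in these matrices are polynomials with rational coefficients in finitely many such traces, compatibly with the $\cL$-degree. Hence there is a least $s\ge0$ such that $v(\Tr\omega)\ge-s\deg\omega$ for all words $\omega$. If $s>0$, equality holds for some word of positive degree.

After a finite extension of $K$, choose $\varpi$ with $v(\varpi)=s$. The $\cO$-algebra generated by $W$ and the $\tilde\cL_{ij}=\varpi\cL_{ij}$ has integral traces and spans $\End V$. It is therefore a finite $\cO$-module and preserves a lattice. It remains to show $s=0$.

Suppose $s>0$. By \eqref{comm}, the $\tilde\cL_{ij}$ commute on the reduction $\bar V$ of the lattice. For polynomials $f,f'$ on $so(r)$, divide the identity $\Tr[f(\tilde\cL),f'(\tilde\cL)]=0$ by $\varpi$ and reduce. Since $g$ reduces to zero, we get
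\begin{equation}
0=\Tr_{\bar V}\{f,f'\}=\sum_y n_y\,\{f,f'\}(y).
\end{equation}
Here $y$ runs over the joint eigenvalues of the $\tilde\cL_{ij}$, with multiplicities $n_y>0$. The differentials of $f$ and $f'$ at these points are arbitrary. So the Poisson tensor vanishes at each $y$, which forces $y=0$. Then all words of positive degree act nilpotently on $\bar V$. This contradicts the existence of such a word with unit trace.

\emph{Rigidity.} Let $\Lambda,\Lambda'$ be stable lattices in $V,V'$. Their reductions are modules at $g=0$. The group $\Ext^1(\Lambda,\Lambda')$ is a finite $\cO$-module, since a cocycle is determined by its values on generators. Its quotient by a uniformizer embeds in $\Ext^1(\bar\Lambda,\bar\Lambda')=0$. By Nakayama's lemma it vanishes, and hence $\Ext^1(V,V')=0$.

This gives complete reducibility. It also shows that each irreducible module has an open orbit in its representation variety, so there are finitely many in each dimension. If $S$ is a finite-dimensional $A$-module, then $\cA e\otimes_AS$ is finite-dimensional, because $R$ is finite over $P$. Since $S=e(\cA e\otimes_AS)$, statement (i) passes to $A$.

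\emph{Characters.} The vanishing of $\Ext^1(\Lambda,\Lambda)$ implies that every endomorphism of $\bar\Lambda$ lifts. So $\bar\Lambda$ is absolutely irreducible, and it has the $W$-character of $V$.

At $g=0$ and for $r\ge4$, relation \eqref{cross} says that the Pfaffian Casimir of $so(4)\subset so(r)$ vanishes. On a vector of highest weight $(\lambda_1,\lambda_2,\dots)$ this gives $\lambda_2(\lambda_1+1)=0$. Thus only the representations $\cH_\ell$ of $so(r)$ occur. As $W\subset O(r)$ acts on $\cH_\ell$, the irreducible modules are the $\cH_\ell\otimes\tau$.

Conversely, $\cA$ acts by Dunkl operators on the degree-$\ell$ part of $(\C[x]/(x^2))\otimes\tau$; compare \cite{CM}. The matrix entries are polynomials in $g$ over $\Qb$. At $g=0$ this module is $\cH_\ell\otimes\tau$, so it is irreducible for generic $g$.
\end{proof}

\section{General model: conserved charges}

Let $Y=\operatorname{Spec}P=X/W$. We first treat the symbols.

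\begin{prop}\label{Pcl}
Let $k$ be sufficiently large and divisible, and let $a,b\in P_k$ be general. Let $\Sigma\subset Y$ be the closed cone on which $\delta_a$ and $\delta_b$ are both radial. Let $P'$ be the Poisson algebra generated by $a$ and $b$. Then $\Sigma$ meets $\{C=0\}$ only in the vertex, $P$ is a finite $P'$-module, and the Hilbert function of $P/P'$ is bounded.
\end{prop}

\begin{proof}
Choose $k_0$ such that $P_{k_0}$ generates $\bigoplus_jP_{jk_0}$. Fix $p$ with $\lfloor p/2\rfloor$ greater than both $2\dim Y$ and the dimension of the Zariski tangent bundle of $Y$. Let $k\ge(2p+1)k_0$ be a multiple of $k_0$. Then $P_k$ has no base point, and its elements realize arbitrary $p$-jets at any two distinct points of $\Proj P$.

\emph{Step 1: radial points.} By Bertini's theorem, $da$ and $db$ are independent on each stratum at the common zeros of $a$ and $b$. If $\delta_a$ is radial at a point of $Y$, it is radial at the preimages in $X$. The reason is that a tangent vector which is invariant under the stabilizer in $W$ and annihilates $P$ must vanish. By (R), a nonzero point of $\Sigma$ is therefore not a common zero of $a$ and $b$, and it has $C\ne0$. In particular, $\dim\Sigma\le1$.

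\emph{Step 2: good points.} Call $y\in Y$ \emph{good for $a$} if its stabilizer under scaling is trivial and $\delta=\delta_a$ is not radial at $y$. Near such a point there is a homogeneous unit $u$ of degree one. Let $\fm$ be the maximal ideal of the point $[y]$ in $\Proj P$, and pick $h\in\fm$ with $\delta h(y)\ne0$. If $b$ has the jet of $u^kh^i$, with $i<p$, then $\delta^jb(y)$ vanishes for $j<i$ but not for $j=i$. Hence
\begin{equation}\label{ind}
\text{the linear forms}\quad b\mapsto\delta^jb(y),\quad 0\le j<p,\quad\text{are independent.}
\end{equation}

For any $y'\ne y$, the forms $\delta^jb(y)-\delta^jb(y')$ have rank at least $\lfloor p/2\rfloor$. If $y'$ is not a nonzero multiple of $y$, let $b$ vanish to high order at $y'$ and use \eqref{ind}. If $y'=ty$, these forms are $(1-t^{k+j(k-1)})\,\delta^jb(y)$. Two consecutive prefactors cannot both vanish unless $t=1$.

For any tangent vector $\xi\ne0$ at $y$, the forms $\xi(\delta^jb)$ with $j<p$ are independent. For radial $\xi$ this is \eqref{ind}. Otherwise take $b$ with the jet of $u^kfh^i$, where $f,h\in\fm$. Then $\xi(\delta^jb)=0$ for $j<i$, while at $y$
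\begin{equation}
\xi(\delta^ib)=i!\,u^k\bigl[\,\xi f\,(\delta h)^i+i\,\xi h\;\delta f\,(\delta h)^{i-1}\bigr].
\end{equation}
If $\xi$ and $\delta$ are proportional on $\fm$, this is nonzero for $f=h$. If they are not, choose $\xi h=0$, $\delta h\ne0$ and $\xi f\ne0$.

Now apply (D), and repeat with $a$ and $b$ exchanged. For general $a,b$, at every point good for $a$ or for $b$, the functions in $P'$ separate that point from all others, and their differentials span the cotangent space.

\emph{Step 3: invariant cones.} Let $Z\subset Y$ be a closed cone, invariant under $\delta_a$ and $\delta_b$, with no good point. We claim $Z\subset\Sigma$. The components of $Z$ are invariant, so we may take $Z$ irreducible and different from the vertex.

If its generic scaling stabilizer is trivial, the claim follows from the definition of good points. Otherwise the stabilizer has some order $q>1$, and $\C[Z]$ lives in degrees divisible by $q$. Since $P_k$ has no base point, $q$ divides $k$. The derivations $\delta_a,\delta_b$ have degree $k-1$, so they vanish on $Z$.

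\emph{Step 4: conclusion.} The common zero set of the positive-degree elements of $P'$ is an invariant cone. It contains no good point, since good points are separated from the vertex. By Steps 3 and 1 it is the vertex. Hence $P$ is finite over $P'$, and $P'$ is finitely generated.

The conductor $\fc=\{c\in P:cP\subset P'\}$ is a graded ideal. It is stable under $\delta_a$ and $\delta_b$, because $(\delta c)f=\delta(cf)-c\,\delta f$. At a good point, the finite map $Y\to\operatorname{Spec}P'$ has a one-point fibre and is injective on tangent vectors. It is thus locally a closed embedding \cite[Lemma II.7.4]{Har}, so $\fc$ does not vanish there. By Step 3, the zero set of $\fc$ lies in $\Sigma$. Therefore $P/P'$ is a finite module over a graded ring of dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Let the symbols of $a,b\in A$ be as in Proposition~\ref{Pcl}. Then $\gr A'\supset P'$. So there are finitely many $n_i\in A$ with $A=\sum_i n_iA'=\sum_iA'n_i$, and
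\begin{equation}
\dim F_jA/(F_jA\cap A')=O(j).
\end{equation}
Define
\begin{equation}
J=\{x\in A:xA\subset A'\},\qquad I=\{x\in A:AxA\subset A'\}.
\end{equation}
The map $x\mapsto(xn_i)_i$ embeds $A'/J$ in finitely many copies of $A/A'$. Since $A'J\subset J$, the map $x\mapsto(n_ix)_i$ embeds $A/I$ in finitely many copies of $A/J$. Both maps shift the filtration by a bounded amount. Hence $A/J$ and then $A/I$ have at most linear growth.

The zero set of the Poisson ideal $\gr I$ is thus a finite union of lines through the vertex. Every Hamiltonian field is tangent to these lines, so they lie in $\Sigma$ and meet $\{C=0\}$ only in the vertex. It follows that $P/\gr I$ is finite over $\C[C]$, and $A/I$ is finite over $\C[H]$.

(b) If $\lambda$ lies in the support of the $\C[H]$-module $A/I$, then $H$ has the eigenvalue $\lambda$ on a finite-dimensional $A$-module. By Proposition~\ref{Pmult} there are only countably many such $\lambda$. So $A/I$ is a torsion module, hence finite-dimensional, and by Proposition~\ref{Pmult} it is a product of matrix algebras. By the density theorem, $A'=A$ as soon as the following hold for all finite-dimensional irreducible $A$-modules $S\not\cong S'$:
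\begin{equation}\label{cond}
A'\ \text{maps onto}\ \End S,\qquad \Hom_{A'}(S,S')=0 .
\end{equation}
These are countably many open conditions on $(a,b)$.

Fix one pair with general symbols, and let $I_0$ be its ideal. If $I_0S\ne0$, then $I_0$ maps onto $\End S$. Moreover, some element of $I_0$ acts as $1$ on $S$ and as $0$ on any given $S'\not\cong S$. Hence this pair satisfies all conditions except possibly those which involve only the finitely many irreducible modules of $A/I_0$.

A product of matrix algebras has two generators: a diagonal matrix with distinct entries, and a matrix whose blocks are filled with ones. So some pair satisfies the remaining conditions. By (S), for large divisible $k$ a very general pair satisfies \eqref{cond} and has general symbols. Then $A'=A$. One generator cannot suffice, because the Poisson bracket on $P$ is nonzero.
\end{proof}

Part (a) has a consequence at every coupling. The irreducible modules of $A/I$ have bounded dimension. On every finite-dimensional irreducible multiplet of larger dimension, the two charges generate the full matrix algebra.

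\section{General model: intertwiners}

In this section $g$ and $W$ are as in Theorem~\ref{T2}. A subvariety of $X$ is \emph{involutive} if its ideal is closed under the Poisson bracket. The characteristic variety of a finitely generated $\cA$-module $T$ is the support in $X$ of $\gr T$, for a good filtration. It is contained in $\{0\}$ exactly when $T$ is finite-dimensional. Appendix~A proves the following.

\begin{prop}\label{Pgab}
For generic $g$, every nonzero component of the characteristic variety of a finitely generated $\cA$-module is involutive.
\end{prop}

\subsection*{Involutive cones}

For $0\ne y\in X$ put $G_y=\{(w,t)\in W\times\C^\times:wy=ty\}$. Call a point $y$ of a stratum $O$ \emph{free} if every element of $G_y$ has $t=1$ and acts trivially on $O$. The free points are open and dense in $O$, since a map $t^{-1}w$ with $t\neq1$ rescales the Poisson tensor.

If $w$ acts trivially on $O$, then $\det w=1$. Indeed, $w$ centralizes the span of $O$, which is a nonzero ideal of $so(r)$. For $r\ne4$ this gives $w=\pm1$, and we have excluded $-1\in W$ in odd rank. For $r=4$, elements of determinant $-1$ exchange the two simple ideals.

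Let $Z\neq\{0\}$ be an irreducible involutive cone, $y$ a general point of $Z$, and $O$ its stratum. For $(w,t)\in G_y$, the map $\gamma=t^{-1}w$ has finite order and fixes $Z$ pointwise. The Poisson tensor maps the conormal space of $Z$ in $O$ into $T_yZ$. It does so injectively, because $E\in T_yZ$ and $dC(E)\ne0$ outside $X_0$. Since $\gamma$ multiplies the Poisson tensor by $t^{\pm1}$, it acts on the conormal space by the scalar $t^{\pm1}$. Consequently:
\begin{itemize}
\item[(i)] if $t=1$, then $w$ acts trivially on $T_yO$, hence on $O$;
\item[(ii)] if $t\ne1$, then $Z$ is the closure of a component of the fixed locus of $\gamma$ in $O$.
\end{itemize}
So either $y$ is free, or $Z$ is one of finitely many \emph{exceptional} cones.

Let $2^\kappa$ be the largest power of two which is the order of an element of $W$. Choose large integers $k_0,\dots,k_\kappa$ such that $k_j/2^j$ is an odd multiple of the odd part of $|W|$. Note that $\kappa\ge1$.

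\begin{prop}\label{Pzero}
For general antiinvariants $\sigma_j\in R$ of degrees $k_j$, the common zero set of $\sigma_0,\dots,\sigma_\kappa$ contains no nonzero involutive cone.
\end{prop}

\begin{proof}
We construct antiinvariants by interpolation. Prescribe a jet of a homogeneous polynomial along the line through $y$, make it vanish to high order along the other lines of the $W$-orbit, and antisymmetrize. This is possible in all degrees $k$ above a bound independent of $y$, and it has two consequences.
\begin{itemize}
\item At a free point, antiinvariants realize all jets, of a fixed order, of homogeneous functions on the stratum.
\item At any $y\neq0$, some antiinvariant of degree $k$ is nonzero if $t^k=\det w$ on $G_y$.
\end{itemize}

Let $Z$ be exceptional, with general point $y$. The values of $t$ on $G_y$ form a cyclic group. Its order $q$ divides the order of an element of $W$. By (i), $\det w$ depends only on $t$, so it equals $1$ or $t^{q/2}$. In the first case $k_\kappa\equiv0\bmod q$. In the second, $q$ is $2^i$ times an odd number with $1\le i\le\kappa$, and $k_{i-1}\equiv q/2\bmod q$. Thus for general choices some $\sigma_j$ is nonzero on $Z$.

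Now let $y$ be a free common zero of $\sigma_0$ and $\sigma_1$. By Bertini's theorem on the free locus, $d\sigma_0$ and $d\sigma_1$ are independent at $y$. By (R), one of the two Hamiltonian fields is not radial there, say $\delta_{\sigma_0}$. As in \eqref{ind}, the forms $\sigma_1\mapsto\delta_{\sigma_0}^j\sigma_1(y)$ with $0\le j\le\dim X$ are independent. By (D), for general $\sigma_0,\sigma_1$ some iterated bracket is nonzero at every such $y$. All iterated brackets vanish on an involutive subvariety of $\{\sigma_0=\sigma_1=0\}$, so such a subvariety has no free point.
\end{proof}

\subsection*{Proof of Theorem~\ref{T2}(b)}

Let $\nu$ be the minimal number of left generators, and let $V$ be a finite-dimensional irreducible $\cA$-module with $e_-V\neq0$. By Burnside's theorem, $M$ maps onto $\Hom(eV,e_-V)$. This module needs at least $\dim eV/\dim e_-V$ generators over $\End(e_-V)$. If $V$ has the character of $\cH_\ell\otimes\tau$, then
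\begin{equation}
\dim eV=\mu_\tau(\ell),\qquad \dim e_-V=\mu_{\tau\otimes\sgn}(\ell).
\end{equation}
Proposition~\ref{Pmult}(ii) now gives $\nu\ge\rho(W)$. In particular $\rho(W)$ is finite.

For the upper bound, take $\max(\rho(W),\kappa+1)$ intertwiners $m_j$, of which $\kappa+1$ have symbols as in Proposition~\ref{Pzero}. Put
\begin{equation}
T=\cA e\Big/\sum_j\cA m_j,\qquad\text{so that}\qquad e_-T=M\Big/\sum_jA^-m_j .
\end{equation}
The characteristic variety of $T$ lies in the common zero set of the symbols. By Propositions \ref{Pgab} and~\ref{Pzero}, $T$ is finite-dimensional, and hence completely reducible. Also
\[
\Hom_\cA(T,V)=\{v\in eV:m_jv=0\ \text{for all}\ j\}.
\]
Therefore $e_-T=0$ if the $m_j$ are jointly injective on $eV$ for every $V$ with $e_-V\ne0$.

These are countably many open conditions. One tuple with general symbols satisfies all of them, except for the finitely many constituents of its own module $T$. Each remaining condition is satisfied by some tuple, by Burnside's theorem and the definition of $\rho(W)$. Applying (S), we obtain
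\begin{equation}\label{bounds}
\rho(W)\ \le\ \nu\ \le\ \max\bigl(\rho(W),\,\kappa+1\bigr).
\end{equation}
Appendix~B shows that $\rho(W)\ge\kappa+1$ for all groups in the theorem, and derives the stated values in type $A$. \qed

\subsection*{Proof of Theorem~\ref{T2}(a)}

By interpolation, a general intertwiner $m$ of large order has a symbol which does not vanish identically on any stratum. Put $T=\cA e/\cA mA$, so that $e_-T=M/A^-mA$.

For an invariant polynomial $\hat c$ in the $\cL$'s with symbol $c\in P$, the map $z\mapsto\hat cz-z\hat c$ on $T$ induces a derivation of the $P$-module $\gr T$ over $\delta_c$. So the characteristic variety of $T$ is invariant under all $\delta_c$ with $c\in P$.

Suppose it has a nonzero component $Z$, with general point $y$ in a stratum $O$. By Proposition~\ref{Pgab} and (i), the stabilizer of $y$ in $W$ acts trivially on $O$. The differentials of $P$ therefore span $T_y^*O$, and the fields $\delta_c$ together with $E$ span $T_yO$. Hence $Z\supset O$. This is impossible, because the symbol of $m$ vanishes on $Z$.

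Thus $T$ is finite-dimensional. Since $eV$ is zero or irreducible over $A$, we have $e_-T=0$ provided that $m$ is nonzero on $eV$ whenever $eV\ne0\ne e_-V$. The selection argument (S) applies exactly as in part (b). \qed

\medskip
For $r\ge5$, the proofs of part (a) and of \eqref{bounds} are unchanged if $\sgn$ is replaced by any sign character which is trivial on $W\cap\{\pm1\}$. They therefore also cover the intertwiners of $B_r$ which shift only one coupling.

\section{Outlook}

The number of generators of the ring of charges does not grow with the rank, whereas the number of elementary intertwiners grows at least exponentially in type $A$. It would be useful to have two explicit generators of low order, and to know whether the direct analogues of $J_4$ and $J_6$, together with $H$, suffice for all particle numbers.

At nonzero algebraic couplings, Theorem~\ref{T1}(a) leaves only a quotient which is finite over $\C[H]$ to be understood. Its modules need not be completely reducible, and extensions between them could raise the number of generators. Finally, our arguments use generic, highly noncommuting charges, so the search for Liouville charges requires different methods.

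\appendix
\section{Involutivity for Dunkl angular momenta}

We prove Proposition~\ref{Pgab}. The trace identity below is the core of Gabber's theorem \cite{Gabber}, in the form of the short proof usually attributed to Knop. What is new here is the treatment of the reflection terms.

Let $B$ and $U$ be the Rees algebra of $\cA$ and the Rees module of $T$, both taken modulo $\ve^2$, where $\ve$ is the Rees parameter. Then $B/\ve B=R\rtimes W$, and $\ve$ identifies $\bar U=U/\ve U=\gr T$ with $\ve U$.

Let $\fp\subset R$ be the ideal of a nonzero component $Z$, and put $\fq=\fp\cap P$. The elements $z\in B$ whose image lies in $P\setminus\fq$ satisfy $[z,[z,B]]=0$, so they form an Ore set. We localize $B$ and $U$ at this set and keep the notation. Now $\bar U$ has finite length over $P_\fq$. Put $\fr=\bigcap_w w\fp R_\fq$ and choose $n$ with $\fr^n\bar U=0$. Choose a coefficient field $K\supset\C$ of $P_\fq/\fq^{2n}$. Then $B$ acts $K$-linearly on the finite-dimensional space $\bar U$.

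\medskip\noindent
\emph{Trace identity. If $a,b\in B$ have images in $\fr$ and $[a,b]=\ve c$, then $\Tr_K(c\,|\,\bar U)=0$.}

\medskip
Take a $K$-basis of $\bar U$ adapted to the $B$-stable filtration $\fr^j\bar U$, and lift it to elements $u_i\in U$. Write $au_i=\sum_j(a_{ij}+\ve a'_{ij})u_j$. The coefficients are lifts to $B$ of elements of $K$, with images in $P_\fq$, and $a_{ij}=0$ unless $u_j$ lies deeper in the filtration than $u_i$. Do the same for $b$. With boldface letters for the coefficient matrices,
\begin{equation}
[a,b]u_i=\sum_j\bigl([a,b_{ij}]-[b,a_{ij}]\bigr)u_j
+\sum_j(\mathbf{ba}-\mathbf{ab})_{ij}u_j
+\ve\sum_j\bigl([\mathbf b,\mathbf a']+[\mathbf b',\mathbf a]\bigr)_{ij}u_j .
\end{equation}
The coefficients in the first sum lie in $\ve B$, because $P_\fq$ is central modulo $\ve$. Those in the second sum have images in $\fq^{2n}$, because $a$ and $b$ commute on $\bar U$. A product of two lifts of elements of $\fq^n$ annihilates $U$, so these coefficients also act as elements of $\ve B$.

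Both sums involve only vectors deeper than $u_i$, and so contribute nothing to the trace of $c$. The third sum contributes traces of commutators of matrices over $K$. This proves the identity.

\medskip
Choose $\theta\in R_\fq$ acting on $\bar U$ as the projector onto the $\fp$-primary part, and put $\tr(z)=\Tr_K(\theta z)$. Then $\theta\fp\subset\fr$, and the ideal generated by $\fr$ acts nilpotently. Every element of $R\setminus\fp$ has an inverse on $\theta\bar U$, given by an element of $R_\fq$.

Let $f,f'\in\fp$, lifted to polynomials in the $\cL$'s. By \eqref{comm}, their commutator is $\ve\,c(f,f')$, with
\begin{equation}
c(f,f')=\{f,f'\}+\sum_{\beta>0}\varphi_\beta s_\beta,\qquad\varphi_\beta\in R .
\end{equation}
For $h\in R_\fq$, apply the trace identity to lifts of $\theta hf$ and $\theta f'$, and expand by the Leibniz rule. Every term other than $\theta h\theta\,c(f,f')$ contains, up to cyclic reordering, a factor $f\theta$ or $f'\theta$, and so is traceless. Therefore
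\begin{equation}\label{tr}
\tr\bigl(h\,c(f,f')\bigr)=0\qquad\text{for all }h\in R_\fq .
\end{equation}

We first show that no reflection fixes $Z$ pointwise. If $s_\alpha$ does, then $L_{\alpha\xi}\in\fp$ for all $\xi$. Since $Z\ne\{0\}$, there are $\xi,\eta\perp\alpha$ with $L_{\xi\eta}\notin\fp$. By \eqref{comm},
\[
c(L_{\alpha\xi},L_{\alpha\eta})=L_{\alpha\eta}S_{\xi\alpha}+L_{\xi\alpha}S_{\alpha\eta}-L_{\xi\eta}S_{\alpha\alpha}.
\]
Taking $h$ inverse to $L_{\xi\eta}$ in \eqref{tr} gives
\begin{equation}
0=\tr S_{\alpha\alpha}=\dim_K\theta\bar U+2\sum_{\beta>0}g_\beta(\alpha\cdot\beta)^2\,\tr s_\beta .
\end{equation}
Each $\tr s_\beta$ is an integer: it is the trace of an involution of $\theta\bar U$ if $s_\beta\fp=\fp$, and it is zero otherwise. The numbers $(\alpha\cdot\beta)^2$ are algebraic and $\dim_K\theta\bar U>0$. This contradicts the genericity of $g$.

So for each $\beta$ there is a linear function $l$ with $l-s_\beta(l)\notin\fp$. For $\varphi\in R_\fq$,
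\[
\tr\bigl(\varphi\,(l-s_\beta(l))\,s_\beta\bigr)=\Tr_K[\,l,\theta\varphi s_\beta]=0 .
\]
As $l-s_\beta(l)$ is invertible on $\theta\bar U$, we get $\tr(\varphi s_\beta)=0$ for all $\varphi$. Now \eqref{tr} reads $\tr(h\{f,f'\})=0$ for all $h$. On $R_\fq$, the functional $\tr$ is a positive multiple of the field trace from the residue field of $\fp$ to $K$. That trace is nondegenerate, so $\{f,f'\}\in\fp$. \qed

\section{Degeneracy ratios}

Let $d_1=2,d_2,\dots,d_r$ be the degrees of $W$, and let $f_\tau(z)$ be the graded multiplicity of $\tau$ in the coinvariant algebra. Then
\begin{equation}
\sum_\ell\mu_\tau(\ell)z^\ell=\frac{f_\tau(z)}{\prod_{i\ge2}(1-z^{d_i})}.
\end{equation}
For the trivial representation this gives the degeneracy $\deg(\ell)$ of the energy levels \cite{FLP}, the number of ways to write $\ell=\sum_{i\ge2}d_i\ell_i$. Since $f_{\sgn}=z^N$, we have $\mu_{\sgn}(N)=1$, and so
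\begin{equation}
\rho(W)\ge\deg(N).
\end{equation}
The order of every eigenvalue of an element of $W$ divides some degree. Hence $2^\kappa$ divides some degree, which bounds $\kappa$.

\emph{Type $A_{n-1}$.} Any subset of the degrees $5,\dots,n-1$ has sum at most $N-10$, and the remainder is a sum of threes and fours. So $\deg(N)\ge2^{n-5}$. For $n\ge7$ this is at least $\lfloor\log_2n\rfloor+1\ge\kappa+1$.

\emph{Types $D_r$, and $B_r$ with $r$ even.} Here $N$ is even. Any subset of the degrees $8,10,\dots,2r-2$ has sum at most $N-12$, and the remainder is a sum of fours and sixes. So $\deg(N)\ge2^{r-4}$. For $r\ge6$ this is at least $\lfloor\log_2r\rfloor+2\ge\kappa+1$.

The remaining groups other than $A_4$ are covered by the table. For $E_6$ we count only solutions using the degrees $6$ and $12$, and for $E_8$ only those using $8$ and $12$.
\[
\begin{array}{c|cccccccc}
W&A_5&B_4&D_4&D_5&F_4&H_4&E_6&E_8\\\hline
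N&15&16&12&20&24&60&36&120\\
\deg(N)&7&4&5&7&4&3&\ge4&\ge6\\
\text{bound on }\kappa+1&3&4&3&4&4&3&4&4
\end{array}
\]

\emph{Type $A_4$.} Here $\kappa+1=3$, and we show $\rho=4$. The partition $(3,1,1)$ is self-conjugate and gives the ratio $1$. For $\tau=(5),\,(4,1),\,(3,2)$, tensoring with the sign representation shifts $\mu_\tau$ by $s=10,\,5,\,2$, respectively. Up to a power of $z$, the three generating functions $\sum_j a(j)z^j$ are
\[
\frac1{(1-z^3)(1-z^4)(1-z^5)},\qquad
\frac1{(1-z)(1-z^3)(1-z^5)},\qquad
\frac1{(1-z)(1-z^3)(1-z^4)} .
\]
In each case $a(j)\le a(j+s)$, so it suffices to bound $a(j+s)/a(j)$. Let $b(j)$ be the coefficients of $(1-z^3)^{-1}(1-z^4)^{-1}$. Each equals $\lfloor j/12\rfloor$ or $\lfloor j/12\rfloor+1$.

In the first case, $a(j)=0$ for $j=1,2$. For $j=0,3,4,5,6,7$ we have $a(j)=1$ and $a(j+10)=2,3,3,4,4,4$. For $j\ge8$ we have $a(j)\ge2$ and
\[
a(j+10)-a(j)=b(j+10)+b(j+5)\le b(j)+b(j-5)+4\le3a(j).
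\]
In the other two cases $a(j)\ge\lfloor j/3\rfloor+1$. The differences $a(j+s)-a(j)$ are
\[
\lfloor(j+5)/3\rfloor+1\le3a(j)\qquad\text{and}\qquad b(j+1)+b(j+2)\le2a(j),
\]
respectively. All ratios are thus at most $4$, and this value is attained. Hence $\rho(A_4)=4$.

\end{document}
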